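\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Oc}{\mathcal O_{+}^{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the backward dual representation\\ for Bermudan quantile hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bouchard, Bouveret and Chassagneux showed that, in a complete diffusion market, the quantile hedging price of a Bermudan option is the Fenchel transform of a function given by a backward recursion. We prove their theorem by a direct verification, which rests on Fenchel's inequality and the intermediate value theorem. No dynamic programming principle, convex envelope or measurable selection theorem is needed. The proof also constructs an optimal hedge.
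\end{abstract}

\section{Introduction}

We consider the seller of a Bermudan option who wants, with probability at least $p$, to hold more than the exercise value at every exercise date. The least capital $v(\cdot,p)$ with which this can be done is the \textsl{quantile hedging price}.

For a single exercise date and a complete market, F\"ollmer and Leukert \cite{FL} obtained this price from the Neyman--Pearson lemma. Bouchard et al.~\cite{BET} recovered it by treating the conditional probability of success as a controlled martingale. The Bermudan case was solved by Bouchard, Bouveret and Chassagneux \cite{BBC}. They proved that $v$ is the Fenchel transform $w^\sharp$ of a function $w$ computed backward from the payoff $g$, see \eqref{eq:w} and Theorem \ref{th:main} below.

Their proof has three main parts. A dynamic programming equation for $v$, and the regularity of $v$ in space, are first derived from the stochastic target theory of Bouchard and Vu \cite{BV}. The convex envelope of $w^\sharp\vee g$ is then computed, and the subdifferential of $w$ is followed from date to date, so as to solve a convexified one-period problem. Finally, Carath\'eodory's theorem, an analytically measurable selection and a small-time limit show that the convexification does not change $v$.

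The aim of this note is to give a much shorter proof. We never convexify, and work only with the maximizers of $p\mapsto pq-(w^\sharp\vee g)(p)$. The largest one is a distribution function in $q$, so that the Lagrange multiplier of each period is a quantile. It provides two random maximizers whose conditional means lie on either side of the required probability. In \cite{BBC} these two are \textsl{averaged}. The average need not be a maximizer, and this is why the convex envelope has to be studied there. We \textsl{choose} one or the other, according to whether a Brownian increment lies below a threshold. The outcome is still a maximizer, and it solves the original one-period problem exactly, see Proposition \ref{pr:step}. Repeating this step forward in time gives a hedge with initial capital $w^\sharp$. Nothing has to be known about $v$ beyond its definition, and only elementary bounds on $w$ are propagated backward.

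Several ingredients are borrowed. The martingale of success probabilities comes from \cite{BET}. The use of Fenchel's inequality for the lower bound, and the choice of the multiplier, follow \cite{BBC}. Breaking ties by a threshold on a Brownian motion is the device of Bayraktar et al.~\cite[Proposition 3.1]{BHS} for European claims: Proposition \ref{pr:step} is a conditional version of their argument, for a non-linear cost. That convexity can be dispensed with on an atomless space is a classical principle, see Aumann and Perles \cite{AP} and Reichlin \cite{Rei}. Dolinsky \cite{Dol} applied it date by date to the shortfall risk of game options in the Black--Scholes model, by means of concave envelopes and a Koml\'os-type lemma. Our contribution is to observe that the tie-breaking, applied directly to $w^\sharp\vee g$, replaces all three parts of the original proof.

Let us finally mention the related works of Jiao et al.~\cite{JKT} and Bouveret \cite{Bou} on risk constraints at several dates, and the PDE approach of Bouveret and Chassagneux \cite{BC}. We know of no earlier simplification of the proof in \cite{BBC}, although we have not been able to compare our argument with that of \cite{Bou}.

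\vspace{2mm}
\noindent\textbf{Notations:} We fix $T>0$ and a complete probability space carrying a $d$-dimensional Brownian motion $W=(W^1,\dots,W^d)$, with augmented filtration $(\Fc_t)_{t\le T}$. We write $\Oc:=(0,\infty)^d$. Fenchel transforms always act on the last variable:
\[
\psi^\sharp(t,x,q):=\sup_{p\in\R}\big(pq-\psi(t,x,p)\big).
\]
Relations between random variables hold almost surely. Results of \cite{BBC} are numbered as in its arXiv version.

\section{Problem formulation and main result}

\subsection{The market and the hedging problem}

The model is that of \cite{BBC}. The interest rate is zero and, for $(t,x)\in[0,T]\times\Oc$, the risky assets follow
\[
X^{t,x}_s=x+\int_t^s\mu(r,X^{t,x}_r)\,\dd r+\int_t^s\sigma(r,X^{t,x}_r)\,\dd W_r .
\]
We assume that $\mu$ and $\sigma$ are Lipschitz continuous, that $X^{t,x}$ stays in $\Oc$, that $\sigma$ is invertible and that $\lambda:=\sigma^{-1}\mu$ is bounded. With $\mathcal E$ the stochastic exponential, set
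\[
\frac1{Q^{t,x}}:=\mathcal E\Big(-\int_t^\cdot\lambda(s,X^{t,x}_s)^\top\dd W_s\Big),\qquad \Q_{t,x}:=\frac1{Q^{t,x}_T}\cdot\P .
\]
Since $\sigma$ has linear growth, $X^{t,x}$ is a square integrable $\Q_{t,x}$-martingale. For $y\ge0$, let $\Uc_{t,x,y}$ be the set of predictable $\R^d$-valued processes $\nu$ such that
\[
\E^{\Q_{t,x}}\Big[\int_t^T|\nu_s^\top\sigma(s,X^{t,x}_s)|^2\dd s\Big]<\infty
\quad\text{and}\quad
Y^{t,x,y,\nu}:=y+\int_t^\cdot\nu_s^\top\dd X^{t,x}_s\ge0\ \text{ on }[t,T].
\]

Let $0=t_0<\dots<t_n=T$. The payoffs $g(t_i,\cdot)$ are Borel functions and satisfy, for some $C>0$,
\begin{equation}\label{eq:g}
0\le g(t_i,x)\le b(x):=C(1+x^1+\dots+x^d).
\end{equation}
For $p\in[0,1]$, the quantile hedging price is $v(t,x,p):=\inf\Gamma(t,x,p)$, where
\[
\Gamma(t,x,p):=\Big\{y\ge0:\ \exists\,\nu\in\Uc_{t,x,y},\ \
\P\big[Y^{t,x,y,\nu}_{t_i}\ge g(t_i,X^{t,x}_{t_i})\text{ for all }t_i>t\big]\ge p\Big\}.
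\]

We shall use two textbook properties of this model. The first is the martingale representation theorem under $\Q_{t,x}$, see \cite[Section 1.6]{KS}. The second is the Markov property of the state equation.

\begin{itemize}
\item[\textbf{(R)}] If $\nu\in\Uc_{t,x,y}$, then $Y^{t,x,y,\nu}$ is a $\Q_{t,x}$-martingale. Conversely, let $\xi\in L^2(\Fc_T,\Q_{t,x})$ be non-negative with $\E^{\Q_{t,x}}[\xi|\Fc_t]=y$. Then $\E^{\Q_{t,x}}[\xi|\Fc_\cdot]=Y^{t,x,y,\nu}$ on $[t,T]$ for some $\nu\in\Uc_{t,x,y}$.
\item[\textbf{(M)}] For $t\le r<s\le T$, the $\P$-law $K_{r,s}(z,\cdot)$ of $(X^{r,z}_s,Q^{r,z}_s,W^1_s-W^1_r)$ is a Borel kernel in $z$, and $K_{r,s}(X^{t,x}_r,\cdot)$ is the conditional $\P$-law of $(X^{t,x}_s,Q^{t,x}_s/Q^{t,x}_r,W^1_s-W^1_r)$ given $\Fc_r$.
\end{itemize}

\subsection{The dual backward algorithm}

Set $g(t_i,x,p):=g(t_i,x)\one_{\{0<p\le1\}}+\infty\one_{\{p>1\}}$ for $p\in\R$. The algorithm of \cite{BBC} is, for $(x,q)\in\Oc\times\R$,
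\begin{equation}\label{eq:w}
\left\{
\begin{aligned}
w(T,x,q)&:=q+\infty\one_{\{q<0\}},\\
w(t,x,q)&:=\E^{\Q_{t,x}}\big[(w^\sharp\vee g)^\sharp(t_i,X^{t,x}_{t_i},qQ^{t,x}_{t_i})\big],\qquad t\in[t_{i-1},t_i),\ 1\le i\le n.
\end{aligned}
\right.
\end{equation}

\begin{theo}\label{th:main}
We have $v=w^\sharp$ on $[0,T]\times\Oc\times[0,1]$. Moreover, the infimum defining $v$ is attained.
\end{theo}

\begin{rem}
The identity is \cite[Theorem 2.1]{BBC}. There, the payoffs are non-negative and Lipschitz, which implies \eqref{eq:g}. It is also assumed there that $\lambda$ is Lipschitz in space and that the remaining payoffs do not all vanish almost surely. We need neither condition.
\end{rem}

\subsection{An example}

The difference between averaging and choosing is already visible when $n=1$, $\lambda=0$ and $g(T,x)=1$. The terminal cost of a success level $\pi\in[0,1]$ is then $(w^\sharp\vee g)(T,x,\pi)=\one_{\{\pi>0\}}$. Hence $w(0,x,q)=(q-1)^+$ for $q\ge0$, and $w^\sharp(0,x,p)=p$. For $0<p<1$ the multiplier is $q=1$, and the maximizers of $\pi\mapsto\pi-\one_{\{\pi>0\}}$ are $0$ and $1$. Their average $\pi\equiv p$ has mean $p$ but costs $1$. The choice $\pi=\one_{\{W^1_T\le c\}}$, with $\P[W^1_T\le c]=p$, has mean $p$ and costs $p$.

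\section{Proof of the dual representation}

At the dates $t_1,\dots,t_n$ we put
\[
f:=w^\sharp\vee g .
\]
The following properties are read off \eqref{eq:w}. We check them in the Appendix.

\begin{lem}\label{le:basic}
The algorithm \eqref{eq:w} is well defined, and at each fixed time $w$, $w^\sharp$, $f$ and $f^\sharp$ are Borel functions. Moreover:

\noindent{\rm(a)} $w$ and $f^\sharp$ equal $+\infty$ for $q<0$. For $q\ge0$, they are $1$-Lipschitz in $q$ and lie between $(q-b(x))^+$ and $q$.

\noindent{\rm(b)} $w^\sharp$ and $f$ are non-decreasing and lower semicontinuous in $p$. They vanish for $p\le0$, are at most $b(x)$ for $p\le1$, and equal $+\infty$ for $p>1$.
\end{lem}

By (b), for $q\ge 0$, the set of maximizers
\[
\Mc(t_i,x,q):=\big\{p\in[0,1]:\ f(t_i,x,p)+f^\sharp(t_i,x,q)=pq\big\}
\]
is non-empty and compact.

For $t=T$ the theorem is clear, as $\Gamma(T,x,p)=[0,\infty)$ and $w^\sharp(T,x,p)=0$. We therefore fix $(t,x)$ with $t<T$, and omit it from $X$, $Q$ and $\Q$. The dates $t_i\le t$ enter neither $v(t,\cdot)$ nor $w(t,\cdot)$, so we relabel and assume that $t=t_0<t_1<\dots<t_n=T$. We write $\E_i$ and $\E^\Q_i$ for the conditional expectations given $\Fc_{t_i}$ under $\P$ and $\Q$, and $\Pc_i$ for the set of $\Fc_{t_i}$-measurable random variables with values in $[0,1]$. A subscript $i$ on a function means evaluation at $(t_i,X_{t_i})$. For instance, $f_i(p)=f(t_i,X_{t_i},p)$ and $\Mc_i(q)=\Mc(t_i,X_{t_i},q)$. Finally,
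\[
L_i:=Q_{t_i}/Q_{t_{i-1}}>0,\qquad G_i:=W^1_{t_i}-W^1_{t_{i-1}},\qquad 1\le i\le n .
\]

\subsection{The lower bound}

We start with Fenchel's inequality over one period, and its equality case.

\begin{lem}\label{le:fenchel}
For $1\le i\le n$ and $\pi\in\Pc_i$,
\begin{equation}\label{eq:fenchel}
\E^\Q_{i-1}[f_i(\pi)]\ge w^\sharp_{i-1}\big(\E_{i-1}[\pi]\big).
\end{equation}
Equality holds if $\pi\in\Mc_i(qL_i)$ for some $\Fc_{t_{i-1}}$-measurable $q$ with values in $[0,\infty)$.
\end{lem}

\begin{proof}
Let $q$ be $\Fc_{t_{i-1}}$-measurable with values in $[0,\infty)$. Then $f_i(\pi)+f_i^\sharp(qL_i)\ge qL_i\pi$, and the three terms are non-negative. Bayes' rule gives $\E^\Q_{i-1}[L_i\pi]=\E_{i-1}[\pi]$. Together with (M) and \eqref{eq:w}, it also gives $\E^\Q_{i-1}[f_i^\sharp(qL_i)]=w_{i-1}(q)<\infty$. Hence
\begin{equation}\label{eq:fenchelq}
\E^\Q_{i-1}[f_i(\pi)]\ge q\,\E_{i-1}[\pi]-w_{i-1}(q).
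\end{equation}
The supremum over rational constants $q\ge0$ yields \eqref{eq:fenchel}, by Lemma \ref{le:basic}(a). If $\pi\in\Mc_i(qL_i)$, then \eqref{eq:fenchelq} is an equality, and its right-hand side is at most $w^\sharp_{i-1}(\E_{i-1}[\pi])$.
\end{proof}

\begin{prop}\label{pr:lower}
If $p\in[0,1]$ and $y\in\Gamma(t,x,p)$, then $y\ge w^\sharp(t,x,p)$.
\end{prop}

\begin{proof}
Take $\nu\in\Uc_{t,x,y}$ such that, with $Y:=Y^{t,x,y,\nu}$, the event $A:=\bigcap_{i\ge1}\{Y_{t_i}\ge g(t_i,X_{t_i})\}$ has probability at least $p$. Let $P_i:=\E_i[\one_A]$. For $i\ge1$, the event $\{Y_{t_i}<g(t_i,X_{t_i})\}$ belongs to $\Fc_{t_i}$ and does not meet $A$, so $P_i=0$ on it. As $Y\ge0$, this shows that $Y_{t_i}\ge g_i(P_i)$.

We claim that $Y_{t_i}\ge w_i^\sharp(P_i)$ for all $i$. For $i=n$ this reads $Y_T\ge0$. If it holds for some $i\ge1$, then $Y_{t_i}\ge f_i(P_i)$, and (R) and \eqref{eq:fenchel} give
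\[
Y_{t_{i-1}}=\E^\Q_{i-1}[Y_{t_i}]\ge\E^\Q_{i-1}[f_i(P_i)]\ge w^\sharp_{i-1}(P_{i-1}).
\]
The case $i=0$ of the claim implies that $y\ge qP_0-w(t,x,q)$ for every $q\ge0$. It remains to take the expectation, use $\E[P_0]\ge p$, and take the supremum over $q$.
\end{proof}

\subsection{The largest maximizer}

To reach equality in \eqref{eq:fenchel}, we need maximizers that depend measurably on the data. For $1\le i\le n$ and $z\in\Oc$, set
\[
a(t_i,z,q):=\max\Mc(t_i,z,q)\ \text{ if }q\ge0,\qquad a(t_i,z,q):=0\ \text{ if }q<0 .
\]

\begin{lem}\label{le:a}
The map $q\mapsto a(t_i,z,q)$ is non-decreasing, right-continuous, and tends to $1$ as $q\to\infty$. Its left limit $a^-(t_i,z,q)$ belongs to $\Mc(t_i,z,q)$ for all $q\ge0$. Both $a$ and $a^-$ are Borel in $(z,q)$.
\end{lem}

\begin{proof}
We omit $(t_i,z)$. Let $0\le q<q'$. Using $a(q)$ as a competitor in $f^\sharp(q')$, and $a(q')$ in $f^\sharp(q)$, we get
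\begin{equation}\label{eq:slope}
a(q)\le\frac{f^\sharp(q')-f^\sharp(q)}{q'-q}\le a(q').
\end{equation}
Thus $a$ is non-decreasing. It tends to $1$ because $q\,a(q)\ge f^\sharp(q)\ge q-b(z)$.

The graph of $\Mc$ is $\{(q,p)\in[0,\infty)\times[0,1]:f(p)+f^\sharp(q)\le pq\}$, which is closed by lower semicontinuity. Hence $a(q+)\in\Mc(q)$ for $q\ge0$, which forces $a(q+)=a(q)$. In the same way $a^-(q)\in\Mc(q)$ for $q>0$, while $a^-(0)=0\in\Mc(0)$. Finally, \eqref{eq:slope} shows that $a(q)=\lim_{k\to\infty} k\big(f^\sharp(q+1/k)-f^\sharp(q)\big)$ for $q\ge0$. So $a$ is Borel in $(z,q)$, and so is $a^-(q)=\lim_{k\to\infty} a(q-1/k)$.
\end{proof}

\subsection{Attaining the bound over one period}

We now show that equality in \eqref{eq:fenchel} can be achieved with any prescribed conditional mean.

\begin{prop}\label{pr:step}
Let $1\le i\le n$ and $P\in\Pc_{i-1}$. There exists $\pi\in\Pc_i$ such that
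\[
\E_{i-1}[\pi]=P\qquad\text{and}\qquad\E^\Q_{i-1}[f_i(\pi)]=w^\sharp_{i-1}(P).
\]
\end{prop}

\begin{proof}
Solutions for $P\one_{\{P<1\}}$ and for the constant $1$ can be pasted along $\{P<1\}\in\Fc_{t_{i-1}}$. It is thus enough to treat the case $P<1$ (Steps 1 and 2) and the case $P=1$ (Step 3).

In Steps 1 and 2, $\E_{i-1}$ is only applied to bounded Borel functions of $(X_{t_i},L_i,G_i)$ and of $\Fc_{t_{i-1}}$-measurable parameters. We compute it by integrating against $K_{t_{i-1},t_i}(X_{t_{i-1}},\cdot)$ with the parameters frozen, see (M). Dominated convergence then applies for each $\omega$.

\smallskip
\noindent\textbf{1.} We first choose the multiplier. Set $F(q):=\E_{i-1}[a_i(qL_i)]$ for $q\in\R$. By Lemma \ref{le:a}, for each $\omega$, $F$ is a distribution function which vanishes on $(-\infty,0)$, and $F(q-)=\E_{i-1}[a_i^-(qL_i)]$. Since $P<1$, the quantile
\[
\hat q:=\min\{q\ge0:F(q)\ge P\}
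\]
is finite and satisfies $F(\hat q-)\le P\le F(\hat q)$. It is $\Fc_{t_{i-1}}$-measurable, because $\{\hat q\le q\}=\{F(q)\ge P\}$ for $q\ge0$. Therefore $\pi^-:=a_i^-(\hat qL_i)$ and $\pi^+:=a_i(\hat qL_i)$ belong to $\Pc_i$, and
\[
\pi^\pm\in\Mc_i(\hat qL_i),\qquad \pi^-\le\pi^+,\qquad\E_{i-1}[\pi^-]\le P\le\E_{i-1}[\pi^+].
\]

\noindent\textbf{2.} We next choose between $\pi^-$ and $\pi^+$. For $c\in[-\infty,\infty]$, set
\[
\pi(c):=\pi^+\one_{\{G_i\le c\}}+\pi^-\one_{\{G_i>c\}},\qquad H(c):=\E_{i-1}[\pi(c)].
\]
The conditional law of $G_i$ is $\mathcal N(0,t_i-t_{i-1})$, which has no atom. So, for each $\omega$, $H$ is continuous and non-decreasing on $[-\infty,\infty]$, with $H(-\infty)\le P\le H(\infty)$. Consequently $\hat c:=\min\{c:H(c)\ge P\}$ satisfies $H(\hat c)=P$. It is $\Fc_{t_{i-1}}$-measurable, because $\{\hat c\le c\}=\{H(c)\ge P\}$. Thus $\pi:=\pi(\hat c)\in\Pc_i$ has conditional mean $P$. As $\pi\in\Mc_i(\hat qL_i)$, the equality case of Lemma \ref{le:fenchel} gives the second identity.

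\smallskip
\noindent\textbf{3.} If $P=1$, we take $\pi=1$. The variables $\pi_k:=a_i(kL_i)\in\Mc_i(kL_i)$ tend to $1$ as $k\to\infty$. By lower semicontinuity, Fatou's lemma and Lemma \ref{le:fenchel},
\[
\E^\Q_{i-1}[f_i(1)]\le\liminf_{k}\E^\Q_{i-1}[f_i(\pi_k)]=\liminf_k w^\sharp_{i-1}\big(\E_{i-1}[\pi_k]\big)\le w^\sharp_{i-1}(1).
\]
The reverse inequality is \eqref{eq:fenchel}.
\end{proof}

\subsection{Construction of the hedge and conclusion}

Together with Proposition \ref{pr:lower}, the next result proves Theorem \ref{th:main}.

\begin{prop}\label{pr:upper}
For all $p\in[0,1]$, the capital $y:=w^\sharp(t,x,p)$ belongs to $\Gamma(t,x,p)$.
\end{prop}

\begin{proof}
Starting from $P_0:=p$, apply Proposition \ref{pr:step} for $i=1,\dots,n$. We obtain a $\P$-martingale $(P_i)_{i\le n}$ with values in $[0,1]$ such that
\[
N_i:=y+\sum_{k=1}^i\big(f_k(P_k)-w^\sharp_{k-1}(P_{k-1})\big),\qquad0\le i\le n,
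\]
is a $\Q$-martingale. It is square integrable by Lemma \ref{le:basic}(b). Since $y=w_0^\sharp(P_0)$ and $f=w^\sharp\vee g$, we have, for $i\ge1$,
\[
N_i=f_i(P_i)+\sum_{k=1}^{i-1}\big(f_k(P_k)-w^\sharp_k(P_k)\big)\ge g_i(P_i)\ge0 .
\]
By (R) with $\xi=N_n$, there is $\nu\in\Uc_{t,x,y}$ such that $Y^{t,x,y,\nu}_{t_i}=N_i$ for all $i$. This portfolio covers the payoff at $t_i$ on $\{P_i>0\}$. A non-negative martingale stays at $0$ once it has reached it, so all the payoffs are covered on $\{P_n>0\}$. Finally, $\P[P_n>0]\ge\E[P_n]=p$.
\end{proof}

\begin{rem}
The dynamic programming equation \cite[Proposition 2.3]{BBC}, from which the original proof starts, is now a consequence of the theorem. Indeed, Lemma \ref{le:fenchel} and Proposition \ref{pr:step} with $i=1$ give
\[
v(t,x,p)=\min\big\{\E^\Q[(v\vee g)(t_1,X_{t_1},\pi)]:\ \pi\in\Pc_1,\ \E[\pi|\Fc_t]=p\big\}.
\]
\end{rem}

\section{Appendix}

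\begin{proof}[Proof of Lemma \ref{le:basic}]
The function $w(T,\cdot)$ is Borel and satisfies (a). The three steps below propagate the statement backward in time.

\smallskip
\noindent\textbf{1.} Assume that $w(t,\cdot)$ is Borel and satisfies (a). Then $w^\sharp(t,x,p)$ is the supremum of $pq-w(t,x,q)$ over rational $q\ge0$. It is therefore Borel, and non-decreasing and lower semicontinuous in $p$. The bounds in (a) give
\[
\sup_{q\ge0}\,(p-1)q\le w^\sharp(t,x,p)\le\sup_{q\ge0}\big(pq-(q-b(x))^+\big).
\]
For $p>1$ the left-hand side is $+\infty$. For $p\le1$ it is $0$, and the right-hand side is $p^+b(x)$. Thus $w^\sharp(t,\cdot)$ satisfies (b). If $t=t_i$ with $i\ge1$, then $g(t_i,\cdot)$ is also Borel and satisfies (b), by \eqref{eq:g}. Hence the same holds for $f(t_i,\cdot)$.

\smallskip
\noindent\textbf{2.} Assume that $f(t_i,\cdot)$ is Borel and satisfies (b). Letting $p\to-\infty$ shows that $f^\sharp(t_i,x,q)=+\infty$ for $q<0$. For $q\ge0$,
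\[
f^\sharp(t_i,x,q)=\sup_{p\in[0,1]}\big(pq-f(t_i,x,p)\big).
\]
This is $1$-Lipschitz in $q$ and at most $q$. The choices $p=0$ and $p=1$ show that it is at least $(q-b(x))^+$. Being non-decreasing and lower semicontinuous, $f$ is left-continuous in $p$. The supremum can thus be restricted to rational $p$, and $f^\sharp(t_i,\cdot)$ is Borel.

\smallskip
\noindent\textbf{3.} Assume that $f^\sharp(t_i,\cdot)$ is Borel and satisfies (a), and let $t\in[t_{i-1},t_i)$. Then $w(t,\cdot)$ is well defined by \eqref{eq:w}, and Borel by (M). It inherits (a), because $Q^{t,x}_{t_i}>0$, $\E^{\Q_{t,x}}[Q^{t,x}_{t_i}]=1$ and $\E^{\Q_{t,x}}[b(X^{t,x}_{t_i})]=b(x)$.
\end{proof}

\end{document}
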